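# Identifiability of High-Dimensional Mixtures of Markov Random Fields without Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a finite mixture of Ising models, or of discrete Markov random fields with interactions of bounded order, determines its components. Existing global results need conditional independences within the classes, so they do not cover dense graphs. We remove this requirement. If two mixtures of $k$ Ising models have the same law, then their mixing measures coincide after adaptively conditioning on $k^{O(k)}$ spins. This holds for all graphs and parameter values, and the bound does not depend on the number of spins. Consequently, a mixture is identifiable whenever the couplings of every two components differ on sufficiently many disjoint edges, where $k^{O(k)}$ edges suffice. Both results extend to arbitrary finite alphabets and, with a larger bound, to interactions of any fixed order. They follow from a linear independence theorem for exponentials of low-degree real polynomials on a discrete product space.

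## 1 Introduction

Latent class models explain the dependence among many discrete variables by a small number of hidden subpopulations. The classical model makes the variables independent within each class. When the variables also interact directly, it is natural to give each class its own Markov random field. Mixtures of Ising and Potts models are used for this purpose [Dik15, MCD23], and mixtures of Bayesian networks describe a confounder that acts on a whole causal system [GMRS23].

Let $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_n$ be a product of finite sets. A function $q:\mathcal X\to\mathbb R$ has *order at most $r$* if it is a sum of functions of at most $r$ coordinates each. A *field of order $r$* is a probability mass function $e^{q}$ with $q$ of order at most $r$. We consider
$$
p=\sum_{u=1}^k\pi_u p_u,\qquad p_u=e^{q_u},\tag{1}
$$
where the weights $\pi_u$ are positive and sum to one, and each $p_u$ is a field of order $r$. For $r=1$ the components are product distributions. For $r=2$ and binary variables they are Ising models:
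$$
q_u(x)=\sum_{i<j}J^{(u)}_{ij}x_ix_j+\sum_i h^{(u)}_ix_i+\text{const}.
$$
Fitted class-specific interactions can be interpreted only if the law $p$ determines them.

**Definition 1 (Identifiability).** The mixture (1) is identifiable if every representation of $p$ by at most $k$ fields of order $r$ has the same mixing measure $\sum_u\pi_u\delta_{p_u}$.

The competing representation may use any graphs and any parameters.

### 1.1 Gaps in the Existing Identifiability Theory

For $r=1$, Kruskal's theorem on tensor decompositions [Kru77] gives a mature theory [AMR09, TMM18, VS19]. The following form is due to [LY25].

**Theorem 2 (Product Components).** *Let $r=1$. If there are $2k-1$ coordinates at each of which the $k$ component marginals are pairwise distinct, then (1) is identifiable.*

The hypothesis is explicit, and the threshold depends only on $k$. We ask whether such a theorem holds for interacting components.

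The global results we know for $r\ge2$ proceed by finding conditionally independent groups of variables.

- The method of [AHHK12] needs small separators in the union of the component graphs, rank conditions, and one variable that is isolated in every class.
- The method of [GMRS23] treats a known directed graph of maximum degree $\Delta$ and needs $n=\Omega(k\Delta^4)$.
- The models of [BC22, LG26] confine dependence to blocks of variables.

Local identifiability has been studied for two classes under graphical conditions [SV13], and for Ising mixtures with restricted parameters [MCD23]. None of these results decides the following basic case.

**Example 3 (Unknown Temperatures).** Let $J^{(u)}=\beta_uJ$, where the $\beta_u$ are distinct and $J$ has no zero off-diagonal entry. The external fields are arbitrary. This includes mixtures of Curie–Weiss models and of Sherrington–Kirkpatrick models. Any two free spins continue to interact, whatever else is conditioned on.

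The literal extension of Theorem 2 is also false.

**Example 4 (Exchanging Labels).** Take two Ising models on $\{0,1\}^n$ with equal couplings and with different external fields at every site. Put $Q_u=\log(\pi_up_u)$ and
$$
\tilde Q_1=Q_1+x_1(Q_2-Q_1),\qquad \tilde Q_2=Q_2+x_1(Q_1-Q_2).
$$
Since $Q_1-Q_2$ is affine, both functions are quadratic. They exchange the two classes on the event $x_1=1$, so $e^{\tilde Q_1}+e^{\tilde Q_2}=p$. This is a different Ising mixture for every $n\ge2$.

In Example 4 the ambiguity disappears once one spin is revealed. We show that a bounded number of revealed variables always suffices.

### 1.2 Related Work on Linear Independence

Identifiability of finite mixtures is closely tied to linear independence of the components [YS68]. For product distributions, independence comes from the growth of Kruskal rank under Khatri–Rao and Hadamard products [SB00, LY25]. The splitting theorem of [LP23] implies that a minimal linearly dependent family of $K$ product tensors varies in at most $K-2$ factors. This gives the case $r=1$ of Theorem 6 below, with a linear bound. Our contribution concerns $r\ge2$.

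We also use two ideas from query complexity. One is the Nisan–Smolensky decision tree, which repeatedly queries a hitting set of the highest monomials (see [BdW02]). The other is the use of Markov's inequality [NS94] at a point where a polynomial has largest modulus [KKWY26].

### 1.3 Our Contributions

- *A structure theorem for all mixtures.* Any two representations of the same law agree on the leaves of a decision tree whose depth depends only on $r$ and the numbers of components (Theorem 6).
- *Global identifiability on arbitrary graphs.* An explicit condition on where the components' interactions differ guarantees identifiability (Theorem 7). It needs no sparsity, no genericity, and no bound on interaction strengths. To our knowledge it is the first such result.
- *Linear independence of interacting components.* We extend the independence of product tensors to exponentials of real functions of any fixed order (Theorem 10).

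Our thresholds are explicit, but we do not determine their optimal growth in $k$.

**Notations.** We write $\operatorname{ord}(q)$ for the least order of $q$, so constants have order zero. A *subcube* is obtained by fixing some coordinates. A *decision tree* queries coordinates adaptively, and its leaves partition $\mathcal X$ into subcubes. For a hypergraph $H$, $\operatorname{cov}(H)$ is the least size of a vertex set meeting every edge. Functions on $\{0,1\}^m$ are identified with multilinear polynomials. We identify $z\in\{0,1\}^m$ with its support and put $z^S=\prod_{i\in S}z_i$.

## 2 Model Identifiability without Sparsity

We first describe interactions in a way that does not depend on a choice of potentials.

**Definition 5 (Interactions and Spread).** For $A\subseteq[n]$ and $x',x''\in\prod_{i\in A}\mathcal X_i$, define the mixed difference
$$
\Delta_A^{x',x''}q(x)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,q(x''_B,x'_{A\setminus B},x_{[n]\setminus A}).
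$$
If $\operatorname{ord}(q)\le\rho$ and $|A|=\rho$, this does not depend on $x$. In that case, let $H_\rho(q)$ consist of the $\rho$-sets $A$ for which some mixed difference is nonzero. For nonconstant $q$, the *spread* $\nu(q)$ is the largest number of pairwise disjoint sets in $H_{\operatorname{ord}(q)}(q)$.

For Ising models, $H_2(q_u-q_v)$ is the graph of pairs $ij$ with $J^{(u)}_{ij}\ne J^{(v)}_{ij}$.

**Theorem 6 (Identifiability after Conditioning).** *There is a function $D(K,r)$ with*
$$
D(K,2)=O(K^{22}K!),\qquad D(K,r)\le 2^{(Kr)^{O(r)}},
$$
*for which the following holds. Suppose*
$$
\sum_{u=1}^k\pi_up_u=\sum_{v=1}^{k'}\tilde\pi_v\tilde p_v
$$
*are two mixtures of fields of order $r$, with $k+k'\le K$. Then there is a decision tree of depth at most $D(K,r)$ such that, at every leaf $L$,*
$$
\sum_{u=1}^k\pi_up_u(L)\,\delta_{p_u(\cdot\mid L)}
=\sum_{v=1}^{k'}\tilde\pi_v\tilde p_v(L)\,\delta_{\tilde p_v(\cdot\mid L)}.\tag{2}
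$$

The tree may depend on both representations. Its depth bound is independent of $n$, the alphabets and the parameters.

For Ising models, (2) shows that every coupling matrix of one representation agrees with a coupling matrix of the other outside $D(K,2)$ rows and the corresponding columns. This requires no assumption on the mixture. When the components are diverse enough, their labels can also be matched across leaves.

**Theorem 7 (Global Identifiability).** *The mixture (1) is identifiable if*
$$
\operatorname{cov}\big(H_r(q_u-q_v)\big)>2D(2k,r)\qquad\text{for all }u\ne v.\tag{3}
$$

**Corollary 8.** *There is a threshold $C_k=k^{O(k)}$ such that a mixture of $k$ Ising models is identifiable whenever every two coupling matrices differ on $C_k$ disjoint edges.*

The edges may depend on the pair of components, and the differences may be arbitrarily small. In particular, Example 3 is identifiable for all $n\ge2C_k$.

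Example 4 shows that some condition on the interactions of highest order is needed. The next result shows that the thresholds must grow with $k$ and that strict positivity is needed.

**Proposition 9.**

1. *For all $k\ge2$ and $r\ge1$, there is a non-identifiable mixture with $\operatorname{cov}(H_r(q_u-q_v))=2k-2$ for all $u\ne v$. Moreover, any valid depth bound in Theorem 6 with $K=2k$ is at least $r(2k-2)$.*
2. *If pairwise factors may vanish, no depth bound independent of $n$ exists, even for $k=k'=2$.*

The proofs are in Appendix A. They rest on the theorem of the next section.

## 3 Linear Independence under Large Spread

**Theorem 10.** *For $K\ge2$ and $r\ge1$ there is $s=s(K,r)$, with $s(K,2)=O(K^{20}K!)$ and $s(K,r)\le2^{(Kr)^{O(r)}}$, such that the following holds. Consider at most $K$ real functions $q_u$ of order at most $r$. If every difference $q_u-q_v$ with $u\ne v$ is nonconstant and has spread at least $s$, then the functions $e^{q_u}$ are linearly independent.*

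**Remark 11.** Unlike its classical counterpart for product tensors, this statement fails over $\mathbb C$. If $a$ and $b$ are the sums of two large disjoint sets of Boolean variables, then
$$
2(-1)^{ab}=1+(-1)^a+(-1)^b-(-1)^{a+b}.
$$
The proof must therefore use the fact that the exponents are real.

**Proof Sketch.** Suppose there is a linear relation. By fixing and identifying coordinates, we reach two groups of Boolean variables: a small group $z$ and a large group $y$. Each value of $y$ gives a relation among exponentials of polynomials in $z$.

If $q_u-q_v$ has order $\rho$, its $z$-coefficients of degree $\rho$ are constant in $y$, and those of degree $\rho-1$ are affine in $y$. We retain these coefficients and eliminate all the others algebraically. The exponentials of the retained coefficients are *product* functions of $y$, and they satisfy polynomial equations with boundedly many terms.

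The independence of product functions shows that these equations remain true for all real $y$. We can now send $y$ to infinity along a line, which makes weak interactions arbitrarily strong.

In a vanishing sum, the two largest terms have comparable size. Taking logarithms and passing to the limit gives low-degree polynomials $g_u(z)$, two of which coincide at every point of the cube. On the other hand, each difference $g_u-g_v$ is a nonzero constant or has many disjoint monomials of highest degree. Markov's inequality shows that the zero sets of such polynomials cannot cover the cube. Appendix B gives the complete proof.

## 4 Discussion

Mixtures of positive fields of bounded order are always identifiable after conditioning on boundedly many variables. They are globally identifiable when their highest-order interactions differ in enough disjoint places. Two questions remain.

- *The optimal threshold.* For Ising models our bounds are $\Omega(k)$ and $k^{O(k)}$. The only superpolynomial loss in the proof is the number of terms in a determinant.
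- *Estimation.* The argument concerns exact identities. A stable version would be a first step toward convergence rates for the components on dense graphs.

## References

- [AHHK12] A. Anandkumar, D. Hsu, F. Huang, S. Kakade. Learning high-dimensional mixtures of graphical models. arXiv:1203.0697.
- [AMR09] E. Allman, C. Matias, J. Rhodes. Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.*, 2009.
- [BC22] J. Bowers, S. Culpepper. Dependent latent class models. arXiv:2205.08677.
- [BdW02] H. Buhrman, R. de Wolf. Complexity measures and decision tree complexity: a survey. *Theoret. Comput. Sci.*, 2002.
- [Ber71] G. Bergman. The logarithmic limit-set of an algebraic variety. *Trans. Amer. Math. Soc.*, 1971.
- [Dik15] O. Dikmen. Learning mixtures of Ising models using pseudolikelihood. arXiv:1506.02510.
- [GMRS23] S. Gordon, B. Mazaheri, Y. Rabani, L. Schulman. Causal inference despite limited global confounding via mixture models. *CLeaR*, 2023.
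- [Hei83] J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. *Theoret. Comput. Sci.*, 1983.
- [HS80] J. Heintz, C.-P. Schnorr. Testing polynomials which are easy to compute. *STOC*, 1980.
- [KKWY26] R. Kothari, M. Kovacs-Deak, D. Wang, R. Z. Yang. Rational degree is polynomially related to degree. arXiv:2601.08727.
- [Kru77] J. Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions. *Linear Algebra Appl.*, 1977.
- [LG26] S. Lee, Y. Gu. Beyond local independence: high-dimensional latent class graphical models with shared block structure. arXiv:2606.29631.
- [LP23] B. Lovitz, F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. *Forum Math. Sigma*, 2023.
- [LY25] Y. Lyu, P. Yang. Identifiability and estimation in high-dimensional nonparametric latent structure models. *COLT*, 2025.
- [MCD23] Z. Miao, Y.-C. Chen, A. Dobra. Bayesian finite mixtures of Ising models. arXiv:2305.00588.
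- [Mum76] D. Mumford. *Algebraic Geometry I: Complex Projective Varieties*. Springer, 1976.
- [NS94] N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. *Comput. Complexity*, 1994.
- [SB00] N. Sidiropoulos, R. Bro. On the uniqueness of multilinear decomposition of N-way arrays. *J. Chemometrics*, 2000.
- [SV13] E. Stanghellini, B. Vantaggi. Identification of discrete concentration graph models with one hidden binary variable. *Bernoulli*, 2013.
- [TMM18] B. Tahmasebi, S. A. Motahari, M. A. Maddah-Ali. On the identifiability of finite mixtures of finite product measures. Preprint, 2018.
- [VS19] R. Vandermeulen, C. Scott. An operator theoretic approach to nonparametric mixture models. *Ann. Statist.*, 2019.
- [YS68] S. Yakowitz, J. Spragins. On the identifiability of finite mixtures. *Ann. Math. Statist.*, 1968.

## Appendix A. Proofs for Section 2

We use three facts about functions $q,q'$ of order at most $\rho$, where $\rho\ge1$.

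- **(F1)** If $H_\rho(q)$ is empty, then $\operatorname{ord}(q)\le\rho-1$.
- **(F2)** Fixing the coordinates in $T$, at any values, deletes from $H_\rho(q)$ exactly the sets that meet $T$.
- **(F3)** $H_\rho(q\pm q')\subseteq H_\rho(q)\cup H_\rho(q')$.

For (F1), fix $o\in\mathcal X$. Möbius inversion gives $q(x)=\sum_A\Delta_A^{o_A,x_A}q(o)$, and the terms with $|A|\ge\rho$ vanish. Fact (F2) holds because a mixed difference on a $\rho$-set does not depend on the other coordinates. Fact (F3) follows from linearity.

**Proof of Theorem 6.** Consider the logarithms of all $k+k'$ components, and let $s=s(K,r)$. We build the tree recursively.

Suppose that, on the current subcube, some pairwise difference has order $\rho\ge1$ and spread less than $s$. Choose a largest disjoint family in its hypergraph $H_\rho$, and query all the coordinates in that family. There are fewer than $rs$ of them, and they meet every set of $H_\rho$. By (F1) and (F2), the order of this difference decreases, whatever the answers are. No other order increases.

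The sum of the orders of all pairwise differences is initially at most $rK^2$. The process therefore stops within depth
$$
D(K,r)=r^2K^2s(K,r).
$$

At a leaf $L$, every difference is constant or has spread at least $s$. Group the components that are proportional on $L$, that is, those with the same conditional law. By Theorem 10, the distinct conditional laws are linearly independent. Each of them therefore has the same total coefficient in the two representations. This is (2). ∎

**Proof of Theorem 7.** Take a competing representation with $k'\le k$ components $\tilde p_v=e^{\tilde q_v}$. Apply Theorem 6 with $K=2k$. Let $T_L$ be the set of coordinates queried on the way to the leaf $L$.

By (3) and (F2), the $k$ laws $p_u(\cdot\mid L)$ are distinct. Equation (2) then forces $k'=k$ and gives a permutation $\sigma_L$ with
$$
\pi_up_u=\tilde\pi_{\sigma_L(u)}\tilde p_{\sigma_L(u)}\quad\text{on }L.\tag{4}
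$$
By (F2), $T_L$ covers $H_r(q_u-\tilde q_{\sigma_L(u)})$.

Suppose $\sigma_L(u)=\sigma_{L'}(u')$ for two leaves. By (F3), $T_L\cup T_{L'}$ covers $H_r(q_u-q_{u'})$. This set has at most $2D(2k,r)$ elements, so (3) gives $u=u'$.

Thus $\sigma_L$ does not depend on $L$, and (4) holds on all of $\mathcal X$. Summing over $\mathcal X$ identifies the weights, and hence the components. ∎

Corollary 8 follows with $C_k=2D(2k,2)+1$, because disjoint edges need distinct covering vertices.

**Proof of Proposition 9.** For the first part we adapt the usual binomial example, as in [LY25]. Split $n=r(2k-2)$ spins with values $\pm1$ into $2k-2$ blocks of size $r$. Let $\chi_j$ be the product of the spins in block $j$. For $0\le\theta<1$, put
$$
p_\theta=2^{-n}\prod_j(1+\theta\chi_j)\ \propto\ \exp\Big(\operatorname{artanh}(\theta)\sum_j\chi_j\Big).
$$
This is a polynomial of degree $2k-2$ in $\theta$, so
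$$
\sum_{i=0}^{2k-1}(-1)^i\binom{2k-1}{i}p_{i/2k}=0.
$$
After normalization, the even and odd terms give two different $k$-component representations of one law. For any two components, the hypergraph $H_r$ of their log-ratio consists of the $2k-2$ blocks. Their ratio is nonconstant on every subcube with a free spin, so (2) requires all $n$ spins to be queried.

For the second part, let $p_\theta(0)=1-\theta$ and $p_\theta(e_i)=\theta/n$ on $\{0,1\}^n$, with mass zero elsewhere. This is a product of one-variable factors and the factors $1-x_ix_j$. We have
$$
p_{1/5}+p_{4/5}=p_{2/5}+p_{3/5}.
$$
The four conditional laws are distinct on every subcube that contains $0$ and has a free coordinate. Hence the tree must have depth $n$. ∎

## Appendix B. Proof of Theorem 10

### B.1 Technical lemmas

The first lemma is a form of the independence of product tensors [SB00, LY25].

**Lemma 12.** *Let $\ell_1,\dots,\ell_h$ be real affine functions of $y$, with $h\le M$. Suppose each difference $\ell_i-\ell_{i'}$ is constant or involves at least $M$ variables. If a complex linear combination $\sum_i\gamma_ie^{\ell_i(y)}$ vanishes for all Boolean $y$, then it vanishes for all real $y$.*

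*Proof.* Merge the terms whose exponents differ by a constant. It suffices to show that every merged coefficient is zero, and by symmetry we treat the first.

For each $i\ne1$, choose a variable $y_{j(i)}$ whose coefficients in $\ell_i$ and $\ell_1$ differ. Each $i$ has at least $M$ choices, so the variables can be chosen distinct. Let $c_i$ be the coefficient of $y_{j(i)}$ in $\ell_i$. Apply in succession the operations
$$
f\mapsto f|_{y_{j(i)}=1}-e^{c_i}f|_{y_{j(i)}=0}.
$$
The $i$th operation annihilates the $i$th term. It multiplies the first term by a nonzero factor, because the real exponential is injective. Only the first term survives, so its coefficient is zero. ∎

The next proof follows the method of [NS94, KKWY26].

**Lemma 13.** *Let $f_1,\dots,f_P$ be nonzero real multilinear polynomials of degree at most $r$. Suppose each is constant or has more than $2P^2r^2$ pairwise disjoint monomials of its highest degree. Then they are all nonzero at some common Boolean point.*

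*Proof.* Otherwise, there is an $i$ such that $G=f_1\cdots f_{i-1}$ is not identically zero on the cube but $Gf_i$ is. Then $f_i$ is nonconstant. Let $S_1,\dots,S_b$, with $b>2P^2r^2$, be the supports of disjoint highest monomials of $f_i$.

Choose $z^*$ maximizing $|G|$ on the cube. Then $f_i(z^*)=0$. Fixing the variables outside $S_j$ at $z^*$ leaves a nonzero polynomial, since the coefficient of $z^{S_j}$ is unchanged. Hence flipping some nonempty $B_j\subseteq S_j$ makes $f_i$ nonzero, and therefore makes $G$ zero.

For $\xi\in\{0,1\}^b$, let $F(\xi)$ be the value of $G/G(z^*)$ after flipping the blocks $B_j$ with $\xi_j=1$. The multilinear polynomial $F$ has degree at most $Pr$. It satisfies $|F|\le1$ on the cube, $F(0)=1$ and $F(e_j)=0$.

Put $\varphi(\theta)=F(\theta,\dots,\theta)$. For $\theta\in[0,1]$ this is an average of values of $F$ on the cube, so $|\varphi|\le1$ there. Also $\varphi'(0)=-b$. Markov's inequality on $[0,1]$ gives $b\le2(\deg\varphi)^2\le2P^2r^2$, a contradiction. ∎

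The last lemma collects standard facts from elimination theory.

**Lemma 14.** *Let $V\subseteq(\mathbb C\setminus\{0\})^{N_0}$ be the common zero set of any number of polynomials of degree at most $R$. Let $\operatorname{pr}$ be a coordinate projection, and let $W$ be the Zariski closure of $\operatorname{pr}(V)$ in affine space. Then $W$ is the common zero set of polynomials of degree at most $R^{N_0}$, and $\operatorname{pr}(V)$ is dense in $W$ in the Euclidean topology.*

*Proof.* The degrees of the irreducible components of the zero set in $\mathbb C^{N_0}$ sum to at most $R^{N_0}$ [HS80, Proposition 2.3]. The closure of $V$ is a union of some of these components. The closure of a linear image has no larger degree [Hei83, Lemma 2]. A closed set of degree $\delta$ is cut out by polynomials of degree at most $\delta$ [Hei83, Proposition 3]. Finally, $\operatorname{pr}(V)$ is constructible, so its Zariski and Euclidean closures agree [Mum76, Chapter 2]. ∎

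### B.2 Separating the variables

Set
$$
b=K^4r^2,\qquad R=(K^6r^3)^r,\qquad N=K^2R,\qquad
M=\begin{cases}K!,&r=2,\\ R^{2N^2},&r\ne2,\end{cases}
$$
and
$$
t=2^rNM,\qquad s(K,r)=K^2rbt.
$$
These choices give the bounds stated in Theorem 10.

Suppose the theorem fails. Discard the terms with zero coefficient, and absorb the moduli of the other coefficients into the $q_u$. We obtain
$$
\sum_u\varepsilon_ue^{q_u}=0,\qquad \varepsilon_u\in\{\pm1\},\tag{5}
$$
with between $2$ and $K$ terms. Write $\rho_{uv}=\operatorname{ord}(q_u-q_v)$ for $u<v$. These numbers stay fixed throughout the proof.

**Step 1: Reduce to Boolean variables.** For each pair $u<v$, select $bt$ sets of $H_{\rho_{uv}}(q_u-q_v)$, so that all selected sets, over all pairs, are disjoint. This can be done greedily. Indeed, each pair has a disjoint family of size $s$, each previously used coordinate excludes at most one of its members, and at most $\binom K2rbt\le s-bt$ coordinates are ever used.

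On each selected set, restrict the coordinates to the two values that witness a nonzero mixed difference. Fix all other coordinates. The $q_u$ become multilinear polynomials of degree at most $r$. The difference $q_u-q_v$ has degree $\rho_{uv}$ and a nonzero coefficient on every set selected for $(u,v)$.

**Step 2: Introduce $z$ and $y$.** Divide the sets of a pair $(u,v)$ into $b$ groups of size $t$. Consider one group, put $\rho=\rho_{uv}$, and name the variables of its $j$th set $x_{j,1},\dots,x_{j,\rho}$. Using new variables for each group, substitute
$$
x_{j,l}=\xi_{j,l}\,z_l\quad(l<\rho),\qquad x_{j,\rho}=y_j,
$$
where the constants $\xi_{j,l}\in\{0,1\}$ are still to be chosen.

Consider the coefficient of $z_1\cdots z_{\rho-1}y_j$ in $q_u-q_v$ after substitution. A contributing monomial has degree at most $\rho$, so it contains exactly one variable mapped to each of $z_1,\dots,z_{\rho-1},y_j$, and no others. The coefficient is therefore a multilinear polynomial of degree $\rho-1$ in this group's $\xi$. It is a nonzero polynomial, because the $j$th selected set contributes $\xi_{j,1}\cdots\xi_{j,\rho-1}$.

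A nonzero multilinear polynomial of degree $\rho-1$ is nonzero on at least a $2^{1-\rho}$ fraction of the cube. (Fix the variables outside a highest monomial.) By averaging, we can choose $\xi$ so that the coefficient is nonzero for at least $2^{1-\rho}t\ge NM$ indices $j$.

Call the index set of $z_1,\dots,z_{\rho-1}$ a *marked set* for $(u,v)$. If $\rho\ge2$, the pair has $b$ disjoint marked sets. If $\rho=1$, its marked set is $\varnothing$.

The total number $m$ of $z$-variables satisfies $m+1\le K^6r^3$. Hence $[m]$ has at most $R$ subsets of size at most $r$. Below, $S$ always ranges over these subsets. Expand
$$
q_u(z,y)=\sum_Sq_{u,S}(y)\,z^S.
$$
Call $(u,v,S)$ *retained* if $u<v$ and $|S|\ge\rho_{uv}-1$, and for such triples put
$$
\lambda_{uv,S}=q_{u,S}-q_{v,S}.
$$
Substitution does not increase degrees, so each $\lambda_{uv,S}$ is affine. It is constant if $|S|\ge\rho_{uv}$. It involves at least $NM$ variables if $S$ is marked for $(u,v)$.

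**Step 3: Remove sparse linear forms.** Let $\Lambda$ be the space of affine functions in the real span of the $q_{u,S}$. Then $\dim\Lambda\le KR\le N$.

If a nonconstant member of $\Lambda$ involves fewer than $M$ variables, set those variables to zero in all our functions, including the members of $\Lambda$. This lowers the dimension of $\Lambda$ modulo constants. Repeat as long as possible. There are at most $N$ rounds, so fewer than $NM$ variables are removed. At the end:

- **(P1)** Every member of $\Lambda$ is constant or involves at least $M$ variables.
- **(P2)** If $S$ is marked for $(u,v)$, then $\lambda_{uv,S}$ is nonconstant.

Relation (5) still holds for all Boolean $z$ and $y$.

### B.3 Passing to real values of $y$

For a real array $\alpha=(\alpha_{u,S})$, write $g_u^\alpha(z)=\sum_S\alpha_{u,S}z^S$.

**Lemma 15.** *For every real vector $y$ there is an array $\alpha$ such that:*

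1. *for every $z\in\{0,1\}^m$, some $u\ne v$ satisfy $|g^\alpha_u(z)-g^\alpha_v(z)|\le\log K$;*
2. *$|\alpha_{u,S}-\alpha_{v,S}-\lambda_{uv,S}(y)|\le1$ for every retained triple.*

*Proof.* We use the following observation. If at most $K$ complex numbers, not all zero, sum to zero, then the two largest moduli are within a factor $K$ of each other.

**Case 1: $r\ne2$.** Introduce nonzero complex unknowns $a_{u,S}$, and one unknown $d_{uv,S}$ for each retained triple. There are at most $N$ unknowns. Let $V$ be defined by
$$
\sum_u\varepsilon_u\prod_{S\subseteq z}a_{u,S}=0\quad(z\in\{0,1\}^m),
\qquad a_{u,S}=d_{uv,S}\,a_{v,S}.\tag{6}
$$
These equations have degree at most $R$. Let $W$ be the Zariski closure of the projection of $V$ to the $d$-coordinates.

For Boolean $y$, the point with $a_{u,S}=e^{q_{u,S}(y)}$ and $d_{uv,S}=e^{\lambda_{uv,S}(y)}$ lies in $V$, by (5). Thus the vector $e^{\lambda(y)}$, taken coordinatewise, lies in $W$.

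By Lemma 14, $W$ is cut out by polynomials $F$ with at most $(R^N+1)^N\le M$ monomials each. The function $F(e^{\lambda(y)})$ is a combination of at most $M$ exponentials of members of $\Lambda$, and it vanishes for Boolean $y$. By (P1) and Lemma 12 it vanishes for all real $y$. So $e^{\lambda(y)}\in W$ for all real $y$.

Fix a real $y$. By the density statement in Lemma 14, there is $(a,d)\in V$ with
$$
\big|\log|d_{uv,S}|-\lambda_{uv,S}(y)\big|\le1
$$
for all retained triples. Put $\alpha_{u,S}=\log|a_{u,S}|$. The first equations in (6) and the observation give property 1. The remaining equations give property 2.

**Case 2: $r=2$.** Here a determinant performs the elimination more cheaply. Partition the indices into classes, placing $u$ and $v$ together when $\rho_{uv}=1$. This is an equivalence relation, since functions of order at most one form a vector space. Let $c$ be the number of classes, and choose a representative $u_C$ of each class $C$.

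For $u\in C$ and Boolean $z$, set
$$
\ell_{u,z}=q_{u,\varnothing}-q_{u_C,\varnothing}+\sum_{\varnothing\ne S\subseteq z}q_{u,S}.
$$
The first difference is affine because $u$ and $u_C$ share a class. The other terms are affine because $r=2$. Hence $\ell_{u,z}\in\Lambda$. Define the $2^m\times c$ matrix
$$
E(y)_{z,C}=\sum_{u\in C}\varepsilon_ue^{\ell_{u,z}(y)}.
$$

For Boolean $y$, relation (5) says that $(e^{q_{u_C,\varnothing}(y)})_C$ lies in the kernel of $E(y)$. So all $c\times c$ minors vanish there. Each minor is a combination of at most $c!\prod_C|C|$ exponentials of members of $\Lambda$. This number counts ordered choices of one index from each class, so it is at most $K!=M$. By (P1) and Lemma 12, the minors vanish for all real $y$.

Fix a real $y$, and take a nonzero real vector $\beta$ with $E(y)\beta=0$. Put $\eta_C=\log|\beta_C|$ if $\beta_C\ne0$, and $\eta_C=0$ otherwise. Define $\alpha$ by
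$$
g^\alpha_u(z)=\eta_C+\ell_{u,z}(y)\qquad(u\in C).
$$
The observation, applied to $\sum_C\sum_{u\in C}\varepsilon_u\beta_Ce^{\ell_{u,z}(y)}=0$, gives property 1. Property 2 holds with zero error, because $(u,v,\varnothing)$ is retained only when $u$ and $v$ share a class. ∎

### B.4 Completing the proof

The final limit is an elementary instance of passing to a logarithmic limit set [Ber71].

By (P2), we can choose a real vector $w$ outside finitely many hyperplanes so that
$$
\omega_{uv,S}:=\lambda_{uv,S}(w)-\lambda_{uv,S}(0)
$$
is nonzero whenever $S$ is marked for $(u,v)$. Note that $\omega_{uv,S}=0$ when $|S|\ge\rho_{uv}$, and that $\lambda(\tau w)=\lambda(0)+\tau\omega$.

Apply Lemma 15 at $y=\tau w$ for $\tau=1,2,\dots$, obtaining arrays $\alpha^{(\tau)}$. There are only finitely many ways to assign a pair of indices to every $z$. Hence, along an infinite subsequence, property 1 holds with the same pairs $(u_z,v_z)$. Consider the linear map
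$$
\Phi(\alpha)=\Big(\big(g^\alpha_{u_z}(z)-g^\alpha_{v_z}(z)\big)_z,\ \big(\alpha_{u,S}-\alpha_{v,S}\big)_{(u,v,S)\text{ retained}}\Big).
$$
Along this subsequence, $\Phi(\alpha^{(\tau)}/\tau)\to(0,\omega)$. The image of a linear map between finite-dimensional spaces is closed. So some array $\alpha$ satisfies $\Phi(\alpha)=(0,\omega)$ exactly.

For this array, put $f_{uv}=g_u^\alpha-g_v^\alpha$ for $u<v$. The first block of equations says that at every Boolean $z$ some $f_{uv}$ vanishes.

The second block says that $f_{uv}$ has no monomial of degree $\rho_{uv}$ or more, and has a nonzero coefficient on each set marked for $(u,v)$. If $\rho_{uv}=1$, it is therefore a nonzero constant. Otherwise it has $b$ disjoint monomials of its highest degree $\rho_{uv}-1$. Since
$$
b=K^4r^2>2\binom K2^2r^2,
$$
Lemma 13 gives a Boolean point at which no $f_{uv}$ vanishes. This contradiction proves Theorem 10. ∎
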